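\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide,enumerate,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\NC}{\operatorname{NC}}

\begin{document}

\title[An extremal property of Coxeter elements]{On an extremal property of Coxeter elements in\\ well-generated reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an irreducible well-generated complex reflection group of rank $n$ and Coxeter number $h$, and let $w$ be a product of $n$ reflections that generate $W$. We show that $w$ has at least $n!\,h^n/|W|$ reduced decompositions into reflections, with equality if and only if $w$ is a Coxeter element. We also show that $w$ is a Coxeter element if and only if it has order $h$. This gives combinatorial descriptions of Coxeter elements in all well-generated groups, answering a question of Reiner, Ripoll and Stump. We moreover extend their theorem on reflection automorphisms from regular elements to all elements, and their simply transitive Galois action from Coxeter elements to regular elements of any order.
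\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Background and main results}

Let $W\subseteq\GL(V)$ be a finite complex reflection group, acting unitarily on $V=\CC^n$, with set of reflections $R$ and degrees $d_1\le\dots\le d_n$. An irreducible group is \emph{well-generated} if $n$ reflections suffice to generate it. Its \emph{Coxeter number} is then $h=d_n$. An element is \emph{regular} if it has an eigenvector lying on no reflecting hyperplane. Following V.~Reiner, V.~Ripoll and C.~Stump~\cite{RRS}, a \emph{Coxeter element} is a regular element of order $h$.

The main theorem of that paper~\cite[Theorem~1.3]{RRS} gives several characterizations of Coxeter elements. In particular, they form one orbit under the \emph{reflection automorphisms}, the automorphisms of $W$ that preserve $R$. One characterization is purely combinatorial, but it needs a generalized Coxeter system, so it applies only to real groups and Shephard groups. The problem of finding a combinatorial description in every well-generated group is raised in~\cite[Remark~1.6]{RRS}. We solve it in Section~\ref{ssec:main}. Sections~\ref{ssec:all} and~\ref{ssec:gal} concern arbitrary complex reflection groups.

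\subsection{Characterizations of Coxeter elements}\label{ssec:main}

Write $\ell_R$ for the word length with respect to $R$, and $u\le_Rw$ if $\ell_R(u)+\ell_R(u^{-1}w)=\ell_R(w)$. Let $F(w)$ be the number of \emph{reduced decompositions} of $w$, that is, of ways to write $w$ as a product of $\ell_R(w)$ reflections. This is the number of maximal chains in the interval $[1,w]$. For a Coxeter element $c$, the interval is the noncrossing partition lattice $\NC(W)$, and
\begin{equation}\label{eq:kappa}
F(c)=\kappa(W):=\frac{n!\,h^n}{|W|}
\end{equation}
by D.~Bessis~\cite[Proposition~7.6]{Bes} and~\cite[Corollary~1.5]{RRS}.

\begin{definition}[\cite{BGRW,DLM}]
An element is \emph{quasi-Coxeter} if it is a product of $n$ reflections that generate $W$.
\end{definition}

Coxeter elements are quasi-Coxeter~\cite[Theorem~1.3(v)]{RRS}. The converse fails already in type $D_4$.

\begin{theorem}\label{thm:main}
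Let $W$ be an irreducible well-generated complex reflection group. Every quasi-Coxeter element $w$ satisfies
\[F(w)\ \ge\ \frac{n!\,h^n}{|W|}.\]
Moreover, the following statements are equivalent for $c\in W$.
\begin{enumerate}[(i)]
\item $c$ is a Coxeter element;
\item $c$ is quasi-Coxeter and has order $h$;
\item $c$ is quasi-Coxeter and $F(c)=n!\,h^n/|W|$;
\item $c$ is quasi-Coxeter and no quasi-Coxeter element has fewer reduced decompositions;
\item $c$ is quasi-Coxeter and the poset $[1,c]$ is isomorphic to $\NC(W)$.
\end{enumerate}
\end{theorem}

Statement (ii) strengthens~\cite[Theorem~1.3(v)]{RRS}: the generating set is now arbitrary, and only the order of the product has to be checked. Statement (iv) uses nothing but the abstract group $W$ and its subset $R$. Statements (iii) and (v) are converses to~\eqref{eq:kappa} and to~\cite[Corollary~1.5]{RRS}.

The closest earlier work is that of T.~Douvropoulos, J.~B.~Lewis and A.~H.~Morales~\cite{DLM}. They study the numbers $F(w)$ in all well-generated groups and give a formula in the infinite families, which we use. For the real exceptional groups these numbers are known by computer, going back to Kluitmann and Voigt in type $E$. They can also be read from the zeta polynomials of E.~Cainelli, G.~Paolini and R.~Zaccaria~\cite{CPZ}. For real groups, the lattice property of $[1,w]$ comes close to characterizing Coxeter elements, but does not do so in type $H_3$~\cite[Theorem~2.12]{BHNR}. To our knowledge, the inequality and the characterizations above have not been stated before.

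We prove (i)$\Leftrightarrow$(ii) in Section~\ref{sec:order}. In Section~\ref{sec:count} we show that $F(w)>\kappa(W)$ for every quasi-Coxeter element that is not a Coxeter element. This gives the inequality and the equivalence of (i), (iii) and (iv), and then (i)$\Rightarrow$(v)$\Rightarrow$(iii) is clear. The proofs are not case-free: they use the Shephard--Todd classification. Beyond the cited results, they need no computer calculation and no list of conjugacy classes.

\begin{remark}
The quasi-Coxeter hypothesis is needed. The group $\mathfrak S_6$ has elements of order $6$ that are not $6$-cycles. All nontrivial rotations in a dihedral group have isomorphic intervals. In type $D_4$ one has $F(-1)=72<162=\kappa(W)$.

In a real group, an element with $\ell_R=n$ is quasi-Coxeter if and only if the Hurwitz action on its reduced decompositions is transitive~\cite{BGRW}. So for real groups the three properties discussed in~\cite[Remark~1.6]{RRS} (length $n$, order $h$, Hurwitz transitivity) do characterize Coxeter elements when they are imposed together.
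\end{remark}

\subsection{Arbitrary elements and reflection automorphisms}\label{ssec:all}

Reflection automorphisms are transitive on regular elements of a given order~\cite[Theorem~1.12(i)]{RRS}. Up to conjugacy, these elements are the generators of one cyclic group. In this form the statement needs no regularity.

\begin{theorem}\label{thm:all}
Let $W$ be any complex reflection group, let $w\in W$, and let $k$ be coprime to the order of $w$. Then $\psi(w)=w^k$ for some reflection automorphism $\psi$.
\end{theorem}

We deduce this from a theorem of I.~Marin and J.~Michel~\cite{MM} on characters. Their theorem has exceptions in $G_{27}$, $G_{29}$ and $G_{34}$, and our contribution is that these cause no exception here.

\subsection{Conjugacy classes of regular elements}\label{ssec:gal}

Let $K$ be the field generated by the traces of the elements of $W$, and put $\zeta_d=e^{2\pi i/d}$.

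\begin{theorem}\label{thm:gal}
Let $W$ be an irreducible complex reflection group and let $w$ be regular of order $d$. The coefficients of the characteristic polynomial of $w$ generate $K\cap\QQ(\zeta_d)$. The power maps induce a simply transitive action of $\Gal(K\cap\QQ(\zeta_d)/\QQ)$ on the conjugacy classes of regular elements of order $d$.
\end{theorem}

For Coxeter elements this is due to G.~Malle~\cite[Theorem~7.1]{Mal} and to~\cite[Theorem~1.8]{RRS}, in both cases through the classification. We also give a uniform proof of that case, which~\cite{RRS} leaves open. Theorem~\ref{thm:gal} accounts for the factor $2$ observed for $G_{13}$ in~\cite[Remark~1.11]{RRS}: it is $[\QQ(\zeta_8):\QQ(i)]$. It also corrects the count $\varphi(d)/\varphi_W(d)$ in~\cite[Theorem~1.12(iii)]{RRS}, which as stated there gives $1/8$ for $d=2$ in type $E_8$.

\section{Quasi-Coxeter elements and their eigenvalues}\label{sec:eigen}

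\subsection{Background}

We take degrees, codegrees and fields of definition from~\cite{BMR,LT}. A \emph{regular number} is the order of a regular element. A number is regular if and only if it divides as many degrees as codegrees, and divisors of regular numbers are regular. Let $a(d)$ be the number of degrees divisible by $d$.

\begin{theorem}[{\cite[Theorems~3.4 and~4.2]{Spr}}]\label{thm:springer}
Let $\xi$ be a root of unity of order $d$. Its multiplicity as an eigenvalue of an element $w\in W$ is at most $a(d)$. If the multiplicity is $a(d)$ and $d$ is a regular number, then $w$ has a regular $\xi$-eigenvector. The elements with a regular $\xi$-eigenvector are conjugate, have order $d$, and have eigenvalues $\xi^{1-d_1},\dots,\xi^{1-d_n}$.
\end{theorem}

In particular, if $d$ is a regular number with $a(d)=1$, then every element with an eigenvalue of order $d$ is regular of order $d$. This applies to $d=h$ in the exceptional groups.

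From now until the end of Section~\ref{sec:count}, $W$ is irreducible and well-generated, and $w$ is quasi-Coxeter. We use three known results.

\begin{enumerate}[(Q1)]
\item If $r\in R$ and $r^{-1}w$ fixes a nonzero vector, then $r\le_Rw$~\cite[Theorem~5.8]{LW2}. In that case $r^{-1}w$ is a quasi-Coxeter element of the parabolic subgroup $P_r$ fixing that vector~\cite[Theorem~5.7]{DLM}.
\item If $w$ is regular of order $d$, then $F(w)$ is divisible by the numerator of the reduced fraction $n!\,d^n/|W|$. Indeed, T.~Douvropoulos~\cite[Section~3]{Dou} shows that the exponential generating function of the reflection factorizations of $w$ is $e^{t|R|}(1-X)^n\Psi(X)/|W|$ with $X=e^{-td}$. Here $\Psi$ is a polynomial whose coefficients are integer combinations of character values. So $F(w)=n!\,d^n\Psi(1)/|W|$, and $\Psi(1)$ is a rational algebraic integer.
\item In $\mathfrak S_{n+1}$ and $G(m,1,n)$, all quasi-Coxeter elements are Coxeter elements. In $G(m,m,n)$ with $m\ge2$, a quasi-Coxeter element has two cycles, of lengths $a+b=n$, each of weight a primitive $m$-th root of unity. It is a Coxeter element if and only if $\min(a,b)=1$~\cite{LW1}. Moreover~\cite[Section~6]{DLM},
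\[F(w)=m\,(n-1)!\,\frac{a^a}{(a-1)!}\,\frac{b^b}{(b-1)!}.\]
\end{enumerate}

\subsection{Two constraints on the eigenvalues}

\begin{lemma}\label{lem:det}
\begin{enumerate}[(i)]
\item The number $\det(1-w)$ is nonzero and divides $\det(1-u)$, in the ring of integers of $K$, for every $u\in W$. Hence it equals $\det(1-c)$ up to a unit, for any Coxeter element $c$.
\item Write the eigenvalues of $w$ as $e^{2\pi i\lambda_j}$ with $0<\lambda_j<1$. If $w=r_1\cdots r_n$, where $r_j\in R$ has determinant $e^{2\pi i\theta_j}$ and $0<\theta_j<1$, then $\sum\lambda_j=\sum\theta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w=r_1\cdots r_n$ with the $r_j$ generating $W$, and write $r_j=1-\alpha_j\phi_j$ for a column $\alpha_j$ and a row $\phi_j$. By irreducibility, the matrix $\mathsf A$ with columns $\alpha_j$ and the matrix $\mathsf B$ with rows $\phi_j$ are invertible. Expanding a word for $u$ gives $1-u=\mathsf AM_u\mathsf B$. The $(j,k)$ entry of $M_u$ is an integer combination of products $(\phi_j\alpha_a)(\phi_a\alpha_b)\cdots(\phi_z\alpha_k)$ along walks from $j$ to $k$, and $M_w$ is unitriangular. Thus $\det(1-u)=\det(1-w)\det M_u$.

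Now $\det M_u$ is an integer polynomial in products along closed walks. Such a product is the trace of a product of elements $1-r_j$, so it is an algebraic integer in $K$. For the last claim, exchange the roles of $w$ and $c$.

(ii) The same expansion shows that a product of $n$ unitary reflections has no fixed vector if and only if their roots are linearly independent. For $0<t\le1$, replace $\theta_j$ by $t\theta_j$ and keep the roots. The product $w(t)$ never has eigenvalue $1$, so the integer $\sum\lambda_j(t)-t\sum\theta_j$ is constant. Let $\pi_j$ be the orthogonal projection on the root of $r_j$. Then $w(t)=1+2\pi it\sum\theta_j\pi_j+O(t^2)$, and $\sum\theta_j\pi_j$ is positive definite. So every $\lambda_j(t)$ tends to $0$ with $t$, and the constant is $0$.
\end{proof}

For a root of unity $\xi\neq1$, the number $1-\xi$ is a unit unless the order of $\xi$ is a prime power. Up to units, $\det(1-c)$ equals $3$ in $E_6$, equals $\sqrt{-3}$ in $G_{25}$, equals $2$ in $H_3$, $E_7$ and $G_{33}$, and equals $1$ in the other exceptional groups of rank at least~$3$. \emph{In those other groups, no eigenvalue of $w$ has prime power order.}

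\subsection{The reflections below a quasi-Coxeter element}

Define the Hermitian operator $C$ by $(1-w)^{-1}=(1+iC)/2$. Its eigenvalues are the numbers $\cot\pi\lambda_j$. For a reflecting hyperplane $H$ with unit normal $\alpha$, put
\[x_H=\langle C\alpha,\alpha\rangle,\qquad y_H=\langle C^2\alpha,\alpha\rangle\ge x_H^2,\qquad z_H=2\langle w\alpha,\alpha\rangle.\]
Call $H$ \emph{active} if some reflection $r$ with hyperplane $H$ satisfies $r\le_Rw$. We then call $P_r$ the \emph{type} of $H$. The first part of the next lemma is a unitary form of a criterion of T.~Brady and C.~Watt~\cite{BW}.

\begin{lemma}\label{lem:active}
Let $r\in R$ have hyperplane $H$ and determinant $\eta=e^{2\pi i\theta}$.
\begin{enumerate}[(i)]
\item One has $r\le_Rw$ if and only if $x_H=\cot\pi\theta$.
\item If $\eta=-1$, then $ix_H=\det(1-rw)/\det(1-w)$ is an algebraic integer in $K$. If $\eta=\zeta_3$ and $K=\QQ(\zeta_3)$, then $\sqrt3\,x_H$ is an odd integer.
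\item If $r\le_Rw$ and $L$ is the line fixed by $r^{-1}w$, then $|\det(1-r^{-1}w\mid L^\perp)|$ equals
\[D_H:=\tfrac14\,|1-\eta|\,|\det(1-w)|\,(1+y_H).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $r=1-(1-\eta)\alpha\alpha^*$, we have
\[\det(X-r^{-1}w)=\eta^{-1}\det(X-w)\bigl(1-(1-\eta)\langle X(X-w)^{-1}\alpha,\alpha\rangle\bigr).\]
At $X=1$ the last factor is $\frac i2(1-\eta)(\cot\pi\theta-x_H)$. Together with (Q1), this gives (i). The factor is $-ix_H$ for $\eta=-1$ and $\zeta_6(1-\sqrt3x_H)/2$ for $\eta=\zeta_3$, so (ii) follows from Lemma~\ref{lem:det}. For (iii), differentiate at $X=1$ and use $-w(1-w)^{-2}=(1+C^2)/4$.
\end{proof}

We use the formula for $D_H$ also when $H$ is not active. To count active hyperplanes we average over $H$, as in the theory of spherical designs.

\begin{lemma}\label{lem:mom}
Let $\alpha$ run over the unit normals of one orbit of hyperplanes, and write $[X]=\langle X\alpha,\alpha\rangle$. The mean of $[X]$ is $\tr X/n$. Further:
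\begin{enumerate}[(i)]
\item in $G_{25},G_{26},G_{27},G_{29},G_{32},G_{33},G_{34}$, the mean of $[X][Y]$ is $\dfrac{\tr X\tr Y+\tr XY}{n(n+1)}$;
\item in $G_{32},G_{34}$, the mean of $[X]^3$ is $\dfrac{(\tr X)^3+3\tr X\tr X^2+2\tr X^3}{n(n+1)(n+2)}$;
\item in $H_4,E_8$, the mean of $[w]^2$ is $\dfrac{(\tr w)^2+\tr w^2+n}{n(n+2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Sym^kV$ is irreducible, Schur's lemma shows that the mean of $(\alpha\alpha^*)^{\otimes k}$ is the projection on $\Sym^kV$ divided by its dimension. Irreducibility holds for $k=1$, for $k=2$ in (i), and for $k=3$ in (ii), by~\cite{BNRT} and the inclusion $G_{25}\subset G_{26}$. In (iii) the invariant quartics are multiples of the square of the quadratic form, so the mean over the roots equals the mean over the real sphere.
\end{proof}

\section{Coxeter elements and their order}\label{sec:order}

\begin{lemma}\label{lem:q}
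If some prime power $q$ divides $h$ and no other degree, then every element $u$ of order $h$ is a Coxeter element.
\end{lemma}

\begin{proof}
The element $u^{h/q}$ has prime power order $q$, hence an eigenvalue of order $q$. By Theorem~\ref{thm:springer}, the eigenspace is a line spanned by a regular vector. This line is stable under $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)$\Leftrightarrow$(ii)]
Let $w$ be quasi-Coxeter of order $h$. In the infinite families, only $G(m,m,n)$ needs an argument, by (Q3). There $w$ has order $m\operatorname{lcm}(a,b)$ and $h=m(a+b-1)$. So $\gcd(a,b)=1$ and $ab=a+b-1$, that is, $\min(a,b)=1$.

Lemma~\ref{lem:q} applies to the exceptional groups of rank $2$, since $d_1<h$. It also applies with $q=4$ to $G_{25}$, with $q=5$ to $H_3,G_{27},G_{29},G_{32}$, with $q=7$ to $G_{24},G_{34}$, and with $q=9$ to $G_{26},G_{33},E_7$.

In $F_4$ and $E_6$, the determinant $\det(1-w)$ is odd, so $w$ has no eigenvalue of order $4$. Having order $12$, it has an eigenvalue of order $12$.

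In $H_4$ and $E_8$, the eigenvalues of $w$ have orders $6$, $10$, $15$ or $30$. Order $15$ would make $w$ regular of order $15$. Suppose that only the orders $6$ and $10$ occur, so that both do. The cyclotomic polynomials $\Phi_6$ and $\Phi_{10}$ have resultant $1$, so the orthogonal projection $\pi$ on $\ker\Phi_6(w)$ lies in $\ZZ[w]$.

Normalize the roots to have squared length $2$, and let $\tau=(1+\sqrt5)/2$. In the root lattice, each squared length is twice a totally nonnegative element of $\ZZ[\tau]$. For a root $\beta$, the equation $2=|\pi\beta|^2+|\beta-\pi\beta|^2$ then forces one term to vanish. So each root lies in $\ker\Phi_6(w)$ or in its orthogonal complement, which contradicts irreducibility.
\end{proof}

\section{Coxeter elements and reduced decompositions}\label{sec:count}

In this section we prove the following statement by induction on $n$, which completes the proof of Theorem~\ref{thm:main}.

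\begin{proposition}\label{prop:count}
If $w$ is quasi-Coxeter but not a Coxeter element, then $F(w)>\kappa(W)$.
\end{proposition}

\subsection{The infinite families and the groups of rank two}

For $G(m,m,n)$, put $g(a)=a^a/(a-1)!$. The ratio $g(a+1)/g(a)=(1+1/a)^{a+1}$ is strictly decreasing. So $g(a)g(b)>g(1)g(n-1)$ whenever $a+b=n$ and $a,b\ge2$, and (Q3) gives the result.

An exceptional well-generated group of rank $2$ is a Shephard group $p[m_0]q$. Here $p[m]q$ denotes the group generated by two elements of orders $p$ and $q$, subject to the braid relation of length $m$, where $p=q$ if $m$ is odd. By~\cite{Cox}, if $\frac1p+\frac1q+\frac2m>1$ then
\[|p[m]q|=\tfrac8m\bigl(\tfrac1p+\tfrac1q+\tfrac2m-1\bigr)^{-2},\]
which is strictly increasing in $m$. Moreover $|W|=2h^2/m_0$, that is, $\kappa(W)=m_0$.

Let $w=st$, where $s,t\in R$ generate $W$. Their hyperplanes meet every orbit of hyperplanes, so we may assume $s^p=t^q=1$. Let $m\le F(w)$ be the size of the Hurwitz orbit of $(s,t)$. Then $s$ and $t$ satisfy the braid relation of length $m$, and for odd $m$ they are conjugate, so $p=q$. Thus $W$ is a quotient of $p[m]q$. If $m\le m_0$, comparing orders shows that $m=m_0$ and that $(W,\{s,t\})$ is a generalized Coxeter system. Then $w$ is a Coxeter element by~\cite[Theorem~1.3(vi)]{RRS}. Hence $F(w)\ge m>m_0$.

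\subsection{The recursion}

For a product $P$ of irreducible groups $P_j$, of ranks $n_j$ and Coxeter numbers $h_j$, put $\kappa(P)=(\sum n_j)!\prod h_j^{n_j}/|P_j|$. We sort reduced decompositions by their first factor, as Deligne and Reading did for Coxeter elements (see~\cite{Rea}). By (Q1) and induction,
\begin{equation}\label{eq:rec}
F(w)=\sum_{r\le_Rw}F(r^{-1}w)\ \ge\ \sum_{r\le_Rw}\kappa(P_r).
\end{equation}
Table~\ref{tab:par} lists the possible types, from~\cite[Appendix~C]{OT}. When $K$ is $\QQ$ or imaginary quadratic, all units have modulus $1$. So for active $H$ the number $D_H$ depends only on the type, by Lemmas~\ref{lem:det} and~\ref{lem:active}.

\begin{table}[ht]
\small
\begin{tabular}{l|r|p{11.3cm}}
$W$&$\kappa(W)$&parabolic subgroups $P$ of rank $n-1$, with $(\kappa(P))$ or $(\kappa(P);D)$\\ \hline
$F_4$&432&$B_3\,(27;2)$, $A_2A_1\,(9;6)$\\
$H_4$&1350&$H_3\,(50)$, $A_3\,(16)$, $I_2(5)A_1\,(15)$, $A_2A_1\,(9)$\\
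$E_6$&41472&$D_5\,(2048;4)$, $A_5\,(1296;6)$, $A_4A_1\,(625;10)$, $A_2^2A_1\,(270;18)$\\
$E_7$&1062882&$E_6\,(41472;3)$, $D_6\,(31250;4)$, $A_6\,(16807;7)$, $D_5A_1\,(12288;8)$, $A_5A_1\,(7776;12)$, $A_4A_2\,(5625;15)$, $A_3A_2A_1\,(2880;24)$\\
$E_8$&37968750&$E_7\,(1062882;2)$, $D_7\,(559872;4)$, $E_6A_1\,(290304;6)$, $A_7\,(262144;8)$, $D_5A_2\,(129024;12)$, $A_6A_1\,(117649;14)$, $A_4A_3\,(70000;20)$, $A_4A_2A_1\,(39375;30)$\\
$G_{25}$&16&$G_4\,(3)$, $Z_3^2\,(2)$\\
$G_{26}$&27&$G(3,1,2)\,(4)$, $G_4\,(3)$, $Z_2Z_3\,(2)$\\
$G_{27}$&75&$I_2(5)\,(5)$, $B_2\,(4)$, $A_2\,(3)$\\
$G_{29}$&500&$G(4,4,3)\,(32;2)$, $B_3\,(27;2)$, $A_3\,(16;4)$, $A_2A_1\,(9;6)$\\
$G_{32}$&125&$G_{25}\,(16;\sqrt3)$, $G_4Z_3\,(9;2\sqrt3)$\\
$G_{33}$&4374&$G(3,3,4)\,(243;3)$, $D_4\,(162;4)$, $A_4\,(125;5)$, $A_3A_1\,(64;8)$\\
$G_{34}$&100842&$G_{33}\,(4374)$, $G(3,3,5)\,(3072)$, $D_5\,(2048)$, $A_5\,(1296)$, $G(3,3,4)A_1\,(1215)$, $A_4A_1\,(625)$, $A_3A_2\,(480)$
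\end{tabular}
\medskip
\caption{The types of active hyperplanes; $Z_m$ is cyclic of order $m$.}\label{tab:par}
\end{table}

We describe $w$ by its characteristic polynomial $\chi_w$. If $3\mid d$, then $\Phi_d=\Phi_d^+\Phi_d^-$ over $\QQ(\zeta_3)$, where $\Phi_d^\pm$ has the roots $\zeta_d^a$ with $a\equiv\pm1\pmod3$. Put
\[t_k=\tr w^k,\qquad p_k=\tr C^k,\qquad \delta=\sum_j(\lambda_j-\tfrac12).\]
These numbers are additive over the factors of $\chi_w$. Table~\ref{tab:blocks} gives the values we need. They follow from $\sum_{j=0}^{k-1}\cot(t+\pi j/k)=k\cot kt$ and its derivatives.

\begin{table}[ht]
\small
\[
\begin{array}{c|ccccccccccccc}
&\Phi_2&\Phi_4&\Phi_3^+&\Phi_6^+&\Phi_{12}^+&\Phi_{18}^+&\Phi_{24}^+&\Phi_{15}^+&\Phi_{30}^+&\Phi_{21}^+&\Phi_{10}&\Phi_{14}&\Phi_{20}\\ \hline
\deg&1&2&1&1&2&3&4&4&4&6&4&6&8\\
\delta&0&0&-\frac16&-\frac13&-\frac13&-\frac13&-\frac13&-\frac13&-\frac23&0&0&0&0\\
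p_1/\sqrt3&0&0&\frac13&1&2&3&4&2&6&2&0&0&0\\
p_2&0&2&\frac13&3&14&33&60&28&92&58&20&42&88\\
p_3/\sqrt3&0&0&&3&30&105&252&&498&&0&0&0
\end{array}
\]
\caption{Contributions of the factors of $\chi_w$. For $\Phi_d^-$, change the signs of $\delta,p_1,p_3$.}\label{tab:blocks}
\end{table}

The following points are used throughout. Since $w$ is not a Coxeter element, it has no eigenvalue of order $h$. If all reflections are involutions, then $\delta=0$ by Lemma~\ref{lem:det}(ii). Inverting $w$ preserves $F(w)$ and exchanges $+$ and $-$, so we list polynomials up to this exchange. Sums run over all reflecting hyperplanes unless stated otherwise, and are evaluated by Lemma~\ref{lem:mom}. We write $A$ for the number of active hyperplanes.

\subsection{The real exceptional groups}

Here $ix_H$ is real, so $x_H=0$ and every hyperplane is active.

\smallskip\noindent\textbf{Type $H_3$.} The eigenvalues of $w$ are $-1$ and a pair of order $6$. So $w$ is regular of order $6$, and (Q2) gives $F(w)\ge54>50=\kappa(W)$.

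\smallskip\noindent\textbf{Type $F_4$.} Here $\chi_w=\Phi_6^2$, so $C^2=3$ and $D_H=2$ for all $H$. Hence $F(w)\ge24\cdot27=648$.

\smallskip\noindent\textbf{Type $E_6$.} If $\chi_w=\Phi_9$, then (Q2) gives $F(w)\ge59049$. Otherwise $\chi_w$ is $\Phi_3\Phi_6^2$ or $\Phi_3\Phi_{10}$, and $\sum D_H=54+9p_2\le240$. Every type satisfies $\kappa\ge2300-168D$. So $F(w)\ge36\cdot2300-168\cdot240=42480$.

\smallskip\noindent\textbf{Type $E_7$.} If $\chi_w=\Phi_2\Phi_{14}$, then (Q2) gives $F(w)\ge2\cdot7^7=1647086$. Otherwise $\chi_w/\Phi_2$ is $\Phi_6^3$, $\Phi_6\Phi_{10}$ or $\Phi_6\Phi_{12}$, and $\sum D_H=63+9p_2\le369$. Every type satisfies $\kappa\ge50000-4800D$. So $F(w)\ge1378800$.

\smallskip
For $E_8$ and $H_4$, and later for $G_{34}$, we normalize roots to have squared length $2$. Then $z_H=\langle w\beta,\beta\rangle$ for a root $\beta$ of $H$. Let $N$ be the number of $H$ with $z_H=1$, or with $z_H\in\{1,\tau,1-\tau\}$ in type $H_4$. For such an $H$, the roots $\beta$ and $w\beta$ are exchanged by a reflection $r$ of the dihedral group they define. So $rw$ fixes $\beta$, and $r$ determines $H$. Hence at least $N$ active hyperplanes have as their type the stabilizer of a root. This stabilizer is $E_7$, $H_3$ and $G_{33}$, respectively.

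\smallskip\noindent\textbf{Type $E_8$.} Here $\sum D_H=60+\frac{15}2p_2$, and $\chi_w$ is a product of $\Phi_d$ with $d\in\{6,10,12,14,15,18,20,24\}$. Unless $\chi_w$ is $\Phi_{20}$ or $\Phi_{24}$, we have $p_2\le72$, and the bound $\kappa\ge1090000-134000D$ gives $F(w)\ge50400000$.

In the two remaining cases $\sum D_H\le960$, $t_1=0$ and $t_2\ge0$. As $z_H\in\{0,\pm1\}$,
\[N=\tfrac12\sum(z_H^2+z_H)=3(t_1^2+t_2+8)+15t_1\ge24.\]
Every type satisfies $\kappa\ge450000-27000D$, and $E_7$ exceeds this bound by $666882$. So
\[F(w)\ge120\cdot450000-27000\cdot960+24\cdot666882>44000000.\]

\smallskip\noindent\textbf{Type $H_4$.} We have $F(w)\ge50N+9(60-N)$, so $N\ge20$ suffices. Let $T$ be half the trace from $\QQ(\tau)$ to $\QQ$. For $z\in\{0,\pm1,\pm\tau,\pm(1-\tau)\}$, the number $T(z^2+3z)/4$ is at most $1$, and is positive only for $z\in\{1,\tau,1-\tau\}$. Therefore
\[N\ge\tfrac14\sum T(z_H^2+3z_H)=\tfrac52\,T(t_1^2+t_2+4+9t_1).\]
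If all eigenvalues have order $6$ or $10$, then $t_1=a+b$ and $t_2+4=a^2+b^2$ with $a,b\in\{1,\tau,1-\tau\}$, so $N>22$. Otherwise $w$ is regular of order $15$, $12$ or $20$. For order $15$ we have $t_1,t_2\in\{\tau,1-\tau\}$, so $N>26$. For orders $12$ and $20$ we have $t_1=0$ and $T(t_2)\ge0$, so $N\ge10$ and $F(w)\ge950$. By (Q2), $F(w)$ is then a multiple of $864$ or of $800$, so $F(w)\ge1600$.

\subsection{The Shephard groups $G_{25}$, $G_{26}$ and $G_{32}$}

Here $K=\QQ(\zeta_3)$. In $G_{25}$ and $G_{32}$, the number $k_H=\sqrt3x_H$ is an odd integer, and $H$ is active if and only if $k_H=\pm1$. Hence $A\ge\frac18\sum(9-k_H^2)$. In all three groups, Lemma~\ref{lem:det}(ii) gives $n/3\le\sum\lambda_j\le2n/3$.

\smallskip\noindent\textbf{Type $G_{25}$.} If $\chi_w=\Phi_9^+$, then (Q2) gives $F(w)\ge27$. Otherwise $\chi_w$ is $\Phi_3^+\Phi_6$ or $\Phi_3^-(\Phi_6^+)^2$. Then $\sum k_H^2=3(p_1^2+p_2)\le44$, so $A\ge(108-44)/8=8$. In a generating decomposition, two factors do not commute, and Hurwitz moves bring them to the last two places. So some active hyperplane has type $G_4$, and $F(w)\ge17$.

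\smallskip\noindent\textbf{Type $G_{26}$.} Here $\chi_w$ is $\Phi_6^+\Phi_6$ or $\Phi_{12}^+\Phi_6^-$, so $\sum\lambda_j$ is $\frac76$ or $\frac32$. By Lemma~\ref{lem:det}(ii), every reduced decomposition contains an involution $r$, which a Hurwitz move brings to the front. The other two factors have $\theta$-sum $\frac23$ or $1$. A generating pair of $G(3,1,2)$ or of $Z_2Z_3$ has $\theta$-sum in $\frac12+\frac13\ZZ$. So $P_r=G_4$, and $r$ is the only involution in the decomposition.

Hurwitz moves show that the three positions of the involution occur equally often. Thus $F(w)\ge3\cdot3\cdot A'$, where $A'$ counts the active ones among the nine hyperplanes of involutions. For these, $x_H/\sqrt3$ is an integer, and the sum of its squares is $(p_1^2+p_2)/4\le5$. So $A'\ge4$ and $F(w)\ge36$.

\smallskip\noindent\textbf{Type $G_{32}$.} Every type has $\kappa\ge9$, so $A\ge14$ suffices. We have
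\[\sum k_H=10\sqrt3\,p_1,\qquad\sum k_H^2=6(p_1^2+p_2),\qquad\sum k_H^3=\sqrt3\,(p_1^3+3p_1p_2+2p_3).\]
So $A\ge45-\frac34(p_1^2+p_2)$. The polynomials
\[\Phi_6^2,\quad(\Phi_6^+)^2\Phi_6,\quad\Phi_{12}^+\Phi_6,\quad\Phi_{12}^+(\Phi_6^-)^2,\quad\Phi_{12},\quad\Phi_{10},\quad\Phi_{15}^+\]
have $p_1^2+p_2\le40$, so $A\ge15$. Since $|\delta|\le\frac23$, four polynomials remain.
\begin{itemize}
\item $\Phi_{24}^+$. Here (Q2) gives $F(w)\ge256$.
\item $(\Phi_{12}^+)^2$. The eigenvalues of $C$ are $\sqrt3\pm2$, so $k_H\in\{1,3,5\}$ and $y_H=2k_H+1$. The first two sums are $120$ and $456$, so $A=\frac18\sum(k_H-3)(k_H-5)=12$. Active hyperplanes have $D_H=\sqrt3$, so they have type $G_{25}$, and $F(w)\ge192$.
\item $\Phi_{18}^+\Phi_6^+$. The three sums are $120,504,2520$. The eigenvalues of $C$ give $k_H\ge-1$. As $\sum\lambda_j=\frac43$, no factor of a reduced decomposition has $\theta=\frac23$, so $k_H\ne-1$. Hence $A\ge\frac1{48}\sum(3-k_H)(5-k_H)(7-k_H)=15$.
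\item $\Phi_{18}^+\Phi_6^-$. The three sums are $60,288,1332$, and $k_H\le9$. Hence $A\ge\frac1{80}\sum(9-k_H^2)(9-k_H)=18$.
\end{itemize}

\subsection{The groups $G_{24}$, $G_{27}$, $G_{29}$, $G_{33}$ and $G_{34}$}

All reflections are involutions, so $H$ is active if and only if $x_H=0$. In $G_{27}$, $G_{33}$ and $G_{34}$ we put $l_H=x_H/\sqrt3$. By Lemma~\ref{lem:active}(ii), it lies in $\ZZ[\tau]$ for $G_{27}$ and in $\ZZ$ for the other two.

\smallskip\noindent\textbf{Type $G_{24}$.} All eigenvalues of $w$ would have order $6$. This is impossible, since $n=3$ and $\Phi_6$ is irreducible over $K=\QQ(\sqrt{-7})$.

\smallskip\noindent\textbf{Type $G_{27}$.} An eigenvalue $\xi$ of order $10$ or $15$ would make $w$ regular, with an eigenvalue $\xi^{-5}$ of prime order. So all orders are $6$ or $12$, and $\delta=0$ gives $\chi_w=\Phi_{12}^+\Phi_6^-$. The eigenvalues of $C$ are $\sqrt3\pm2$ and $-\sqrt3$, so $-1\le l_H<2.16$. The automorphism of $K$ that fixes $\zeta_3$ and negates $\sqrt5$ preserves $\chi_w$, so the conjugate of $l_H$ lies in the same interval. Hence $l_H\in\{-1,0,1,2,\tau,1-\tau\}$.

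For the last four values $T(l^2+l)\ge2$, whereas $\sum(l_H^2+l_H)=25+15=40$. So at most $20$ of the $45$ hyperplanes take these values. If $l_H=-1$, the root of $H$ spans the $(-\sqrt3)$-eigenline of $C$, and this happens at most once. Thus $A\ge24$ and $F(w)\ge72$.

Suppose that $F(w)=72$. Then in every reduced decomposition the last two factors have a product of order $3$. By Hurwitz moves, a generating decomposition $r_1r_2r_3$ satisfies $(r_ir_j)^3=1$ for all $i,j$, and also $(r_2r_1r_2r_3)^3=1$. These relations present $G(3,3,3)$, of order $54$, which is absurd.

Finally, $w^4$ is scalar and $w^2$ is not. If conjugation by $w^2$ fixed a reduced decomposition, its three roots would be eigenvectors of $w^2$. One of them would be orthogonal to the other two, and $w$ would have eigenvalue $-1$. So conjugation by $w$ has only orbits of size $4$, and $F(w)\ge76$.

\smallskip\noindent\textbf{Type $G_{29}$.} Let $u\in W$ be such that $\det(1-u)$ is a unit. If all its eigenvalues had order $6$ or $12$, then $u^4$ would contradict $a(3)=1$. So $u$ is regular of order $10$ or $20$, and $\det u=1$. It follows that $\chi_w=\Phi_{10}$. It also follows that the integer $x_H$ is never $\pm1$, by Lemma~\ref{lem:active}(ii), because $\det(rw)=-1$.

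Since $\sum x_H^2=40$, at most ten hyperplanes are inactive, and they have $D_H\ge\frac52$. We have $\sum D_H=120$, and every type satisfies $\kappa\ge38-\frac{11}2D$. Therefore
\[F(w)\ge40\cdot38-\tfrac{11}2\cdot120-10\bigl(38-\tfrac{55}4\bigr)>600.\]

\smallskip\noindent\textbf{Type $G_{33}$.} Exactly one factor of $\chi_w$ is $\Phi_2$ or $\Phi_4$, and no other eigenvalue has prime power order. As $\delta=0$, the candidates are
\[\Phi_2\Phi_{12},\qquad\Phi_2\Phi_{10},\qquad\Phi_2\Phi_6^2,\qquad\Phi_4\Phi_{12}^+\Phi_6^-.\]
In the first case $-w\in W$ would lie in a parabolic subgroup of rank $4$, but none of these has a degree divisible by $12$. In the second, (Q2) gives $F(w)\ge6250$.

Put $f_H=310-37D_H$, where $D_H=1+y_H$. If $H$ is active, its type has $\kappa\ge f_H$. If not, then $D_H\ge4$ and $f_H\le162$. In the third case $\sum D_H=153$ and $\sum l_H^2=6$, so $F(w)\ge45\cdot310-37\cdot153-6\cdot162=7317$.

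In the last case $(p_1,p_2,p_3)=(\sqrt3,19,27\sqrt3)$, which gives
\[\sum l_H=9,\qquad\sum l_H^2=11,\qquad\sum D_H=216,\qquad\sum D_Hl_H=78.\]
So $\sum f_H(1-l_H)=6054$. The eigenvalues of $C$ give $l_H\in\{-1,0,1,2\}$ and $D_H\le15$. Since $\sum l_H(l_H-1)=2$, exactly one $H$ has $l_H\in\{-1,2\}$, and its term $f_H(1-l_H)$ is at most $324$. Hence $F(w)\ge5730$.

\smallskip\noindent\textbf{Type $G_{34}$.} No eigenvalue has prime power order and $\delta=0$. By Table~\ref{tab:blocks}, this leaves the eleven polynomials of Table~\ref{tab:34}, in which $\zeta=\zeta_6$.

Two non-proportional roots have inner product $0$ or a sixth root of unity, and proportional roots differ by a sixth root of unity~\cite{CS}. So $z_H$ is $0$, a sixth root of unity, or $2\zeta^{\pm1}$. The function
\[\tfrac16\operatorname{Re}\bigl(|z|^2+2z+2z^2+z^3\bigr)\]
equals $1$ at $z=1$ and $-1$ at $z=2\zeta^{\pm1}$, and vanishes at the other possible values. Summing over the $126$ hyperplanes gives $N\ge\nu$, where
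\[\nu=12+2|t_1|^2+\operatorname{Re}\Bigl(14t_1+4(t_1^2+t_2)+\tfrac12(t_1^3+3t_1t_2+2t_3)\Bigr).\]

\begin{table}[ht]
\small
\[
\begin{array}{l|c|c|c|c}
\chi_w&(t_1,t_2,t_3)&\nu&(\sum l_H,\sum l_H^2,\sum l_H^3)&A\ge\\ \hline
\Phi_6^3&(3,-3,-6)&90&&\\
\Phi_{12}\Phi_6&(1,1,-2)&36&&\\
(\Phi_{12}^+)^2(\Phi_6^-)^2&(2\bar\zeta,2\zeta,-2)&30&&\\
\Phi_{18}^+\Phi_6\Phi_6^-&(1+\bar\zeta,-1-\zeta,3\zeta-3)&33&&\\
\Phi_{10}\Phi_6&(2,-2,-1)&53&&\\
\Phi_{15}^+\Phi_{12}^-&(\zeta,3\bar\zeta,-1)&28&&\\
\Phi_{14}&(1,-1,1)&28&&\\ \hline
\Phi_{21}^+&(\bar\zeta,\zeta,-1)&21&(42,70,\cdot)&56\\
\Phi_{18}&(0,0,3)&15&(0,66,0)&60\\
\Phi_{24}^+\Phi_{12}^-&(0,2\bar\zeta,0)&16&(42,86,114)&58\\
\Phi_{30}^+(\Phi_6^-)^2&(\bar\zeta,-\zeta,-1)&14&(84,146,294)&57
\end{array}
\]
\caption{The candidates for $\chi_w$ in $G_{34}$.}\label{tab:34}
\end{table}

In the first seven rows, $F(w)\ge4374\cdot28>100842$. For the last four rows we use
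\[\sum l_H=7\sqrt3\,p_1,\qquad\sum l_H^2=p_1^2+p_2,\qquad\sum l_H^3=\frac{p_1^3+3p_1p_2+2p_3}{8\sqrt3}\]
to obtain the bounds on $A$ in the table.
\begin{itemize}
\item For $\Phi_{21}^+$ and $\Phi_{18}$, use $A\ge126-\sum l_H^2$.
\item For $\Phi_{24}^+\Phi_{12}^-$ we have $l_H\le4$, so $A\ge\frac14\sum(1-l_H^2)(4-l_H)=58$.
\item In the last row $l_H\ge-1$, with equality only for roots in the $\bar\zeta$-eigenplane of $w$. A plane contains the roots of at most three hyperplanes. So $A\ge\frac16\sum(1-l_H)(2-l_H)(3-l_H)-4\cdot3=57$.
\end{itemize}

Suppose that $r\le_Rw$ has hyperplane $H$ of type $A_4A_1$ or $A_3A_2$. Then $rw$ is a Coxeter element of $P_r$, so $\tr(rw)=-1$. As $\tr(rw)=t_1-z_H$, we get $z_H=t_1+1$. This is impossible if $t_1=\bar\zeta$, and it holds for exactly $N$ hyperplanes if $t_1=0$. All other types have $\kappa\ge1215$. Hence
\[F(w)\ge1215A+(4374-1215)N-(1215-480)N\ge1215A+2424\nu.\]
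In the four rows this gives $118944$, $109260$, $109254$ and $103191$, all larger than $100842$.

\smallskip
This completes the proofs of Proposition~\ref{prop:count} and Theorem~\ref{thm:main}.\qed

\section{Arbitrary elements and Galois automorphisms}

\subsection{Powers and reflection automorphisms}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We may assume that $W$ is irreducible. Changing $k$ modulo the order of $w$, we may assume that it is coprime to $|W|$. Let $\sigma$ raise the $|W|$-th roots of unity to the power $k$.

If $W=G(m,p,n)$, then $\sigma$ acts on the entries of the monomial matrices as a reflection automorphism. The elements $\sigma(w)$ and $w^k$ have the same cycle lengths with the same weights. So they are conjugate in $G(m,1,n)$, which normalizes $W$.

Let $W$ be exceptional. By~\cite[Theorem~1.4]{MM}, there is an automorphism $\psi$ such that $\chi\circ\psi=\sigma\circ\chi$ for all irreducible characters $\chi$ outside a set $E$. The set $E$ consists of rational characters and does not contain the character of $V$. In particular, $\psi$ preserves $R$.

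If $\psi(w)$ and $w^k$ are conjugate, we are done. If not, let $f$ be the class function equal to $1$ on the class of $\psi(w)$, to $-1$ on the class of $w^k$, and to $0$ elsewhere. These two classes have the same size, so $f$ is orthogonal to every $\chi\notin E$. Hence $f$ is a linear combination of rational characters, and $f(w)=f(w^k)=-1$. So $w$ is conjugate to $w^k$, and an inner automorphism suffices.
\end{proof}

\subsection{Galois action on regular elements}

Let $w$ be regular of order $d$. Let $K_d\subseteq K\cap\QQ(\zeta_d)$ be the field generated by the coefficients of $\chi_w$, and let $G\subseteq(\ZZ/d)^\times$ be the stabilizer of the multiset of eigenvalues. Then $K_d=\QQ(\zeta_d)^G$.

By Theorem~\ref{thm:springer}, every regular element of order $d$ is conjugate to some $w^k$, and $w^k$ is conjugate to $w$ if and only if $k\in G$. So $\Gal(K_d/\QQ)$ acts simply transitively on the conjugacy classes. It remains to show that $K_d=K\cap\QQ(\zeta_d)$.

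We begin with the uniform argument for Coxeter elements. Its only input on $W$ is the standard identity $\sum_He_H=nh$, where $e_H$ is the order of the pointwise stabilizer of $H$. The exponents of Galois twists used in it come from~\cite{OS}; see~\cite{GG} for a related use.

\begin{proposition}
If $W$ is irreducible and well-generated, then $K_h=K$.
\end{proposition}

\begin{proof}
Let $M$ be a Galois twist of $V^*$, and let $e_1(M),\dots,e_n(M)\ge1$ be the degrees in which $M$ occurs in the coinvariant algebra. A generator of the stabilizer of $H$ has exactly one nontrivial eigenvalue on $M$. So Gutkin's formula (see~\cite{OS}) gives
\[\sum_je_j(M)+\sum_je_j(M^*)=\sum_He_H=nh.\]
Let $c$ be a Coxeter element with regular eigenvalue $\xi$. By~\cite[Proposition~4.5]{Spr}, its eigenvalues on $M$ are the $\xi^{-e_j(M)}$, and likewise for $M^*$. After reindexing, each $e_j(M)+e_j(M^*)$ is therefore a positive multiple of $h$. These $n$ numbers add up to $nh$, so each equals $h$.

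Thus $0<e_j(M)<h$, and the eigenvalues of $c$ on $M$ determine the $e_j(M)$. If the twisting automorphism fixes $K_h$, then $M$ has the same exponents as $V^*$. In particular $M$ occurs in degree $1$, so $M\cong V^*$, and the automorphism fixes $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gal}]
Let $k\in G$. We must show that $k$ fixes $K\cap\QQ(\zeta_d)$. Multiplication by $k$ permutes the multiset of residues $1-d_j$ modulo $d$, and one of these residues is $1$. So $k\equiv1-d_j\pmod d$ for some $j$. In particular $k\equiv1$ modulo $\gcd(d,z)$, where $z$ is the greatest common divisor of the degrees.

Let $W=G(m,p,n)$ and $g=\gcd(m,d)$. Cyclic and symmetric groups are immediate. For dihedral groups, $K$ is real and $G\subseteq\{\pm1\}$. In the other cases $K\cap\QQ(\zeta_d)=\QQ(\zeta_g)$. If $n\ge3$, at least $n-1$ of the $n$ residues are $1$ modulo $g$, which forces $k\equiv1\pmod g$. If $n=2$ and $p<m$, the regular numbers are the divisors of $2m/p$, so $g$ divides $z$.

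If $W$ is exceptional, then $K$ is a compositum of fields of prime power conductor. Passing to powers of $w$, we may assume that $d$ is a prime power. The number $8$ is not regular for $G_{13}$ or $G_{15}$. The tables then show that $K\cap\QQ(\zeta_d)\subseteq\QQ(\zeta_{\gcd(d,z)})$, except in the following cases.
\[
\begin{array}{c|l|l}
K\cap\QQ(\zeta_d)&W&\text{units among the }1-d_j\\ \hline
\QQ(\sqrt{-3})&G_4,\ G_6,\ G_{33}&1\bmod3\\
\QQ(\sqrt5)&G_{20},\ G_{21},\ G_{22},\ G_{27},\ H_3,\ H_4&1,4\bmod5\\
\QQ(\sqrt{-7})&G_{24}&1,2,4\bmod7\\
\QQ(\sqrt{-2})&G_{12},\ G_{14}&1,3\bmod8
\end{array}
\]
In each row, the listed residues fix the field.
\end{proof}

\end{document}
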